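# Testing Differentiability on Non-Metrizable Topological Vector Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb K$ be $\mathbb R$ or an ultrametric field. Bertram, Glöckner and Neeb proved that a map on a metrizable topological $\mathbb K$-vector space $E$ is $C^k$ if its compositions with smooth maps on $\mathbb K^{k+1}$ are $C^k$. We replace metrizability by the condition that smooth curves detect the continuity of real-valued functions on $E\times E\times\mathbb K$. The same condition on $E$ alone is necessary for every $k$, and an example shows that it is not sufficient. For products of metrizable spaces, and (if $\mathbb K$ is complete) for a class containing all (LF)- and (DF)-spaces, we determine exactly when the theorem holds. Among the real locally convex spaces of the latter class, convenient and Michal-Bastiani smoothness agree only on metrizable spaces and Silva spaces.

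**Contents:** Introduction. Part I: The general criterion (Sections 1–4). Part II: Classes of testable spaces (Sections 5–6).

# Introduction

A map on an infinite-dimensional space is often easiest to study after composing it with smooth maps of finitely many variables. For the differential calculus of Bertram, Glöckner and Neeb, this method is justified by [4, Theorem 12.4]. Let $\mathbb K$ be $\mathbb R$ or an ultrametric field, and $k\in\mathbb N_0$. We call a topological $\mathbb K$-vector space $E$ *$k$-testable* if it has the following property:

(∗) For every open set $U\subseteq E$ and every topological $\mathbb K$-vector space $F$, a map $f\colon U\to F$ is $C^k$ as soon as $f\circ c$ is $C^k$ for all smooth $c\colon\mathbb K^{k+1}\to U$.

For $k=\infty$, we use smooth maps $c$ on all the spaces $\mathbb K^n$. The cited theorem says that metrizable spaces are $k$-testable for all $k$. Its Hölder version ([9], [10]) assumes metrizability as well.

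In the real locally convex setting, smoothness can be tested along curves on metrizable spaces and on Silva spaces (cf. [5], [13, Theorem 4.11], [11, Section 2.6]). It cannot be so tested on the space of test functions [8]. Our aim is to find out how far the method reaches.

Let us call $E$ *curve-determined* if every function $E\to\mathbb R$ which is continuous along all smooth curves $\mathbb K\to E$ is continuous. Part I is devoted to the following result (Theorems 3.2 and 4.5).

**Theorem.** *For a topological $\mathbb K$-vector space $E$, each of the following conditions implies the next:*

(a) *$E\times E\times\mathbb K$ is curve-determined.*

(b) *$E$ is $k$-testable for all $k\in\mathbb N_0\cup\{\infty\}$.*

(c) *$E$ is $k$-testable for some $k\in\mathbb N_0\cup\{\infty\}$.*

(d) *$E$ is curve-determined.*

*If $\mathbb K$ is locally compact, the factor $\mathbb K$ in (a) can be omitted. The second factor $E$ cannot be omitted: there is a curve-determined real locally convex space which is not $k$-testable for any $k\ge1$.*

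Although the $k$-th difference quotient map has $2^k$ vector arguments, two copies of $E$ thus suffice at all orders. The reason is an estimate of difference quotients by Taylor coefficients and remainders (Section 2). It uses only finite sums and finitely many directions, so that neither convexity nor compactness is required. The example in Section 4 is built from Moore's oscillation function [15], and needs no set-theoretic hypothesis.

In Part II we show that (a)–(d) are equivalent in two large classes, and we identify the spaces which satisfy them.

- A product $\prod_{i\in I}E_i$ of non-zero metrizable spaces is testable if and only if $|I|$ is not a sequential cardinal (Theorem 5.2). This includes all products with fewer factors than the first weakly inaccessible cardinal.
- For complete $\mathbb K$, a space with a countable absorbing network is testable if and only if it is metrizable or of Silva type (Theorem 6.5). Every real locally convex space of this class which is neither metrizable nor Silva carries a discontinuous, conveniently smooth map with locally convex range.

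**Further topics and open problems.** Outside these classes and the case $E\cong E\times E\times\mathbb K$, we do not obtain a single condition which is both necessary and sufficient. In particular, we do not decide whether (b) implies (a). Our counterexample is real, and we do not construct a complete one. We also make no attempt to lower the dimension $k+1$ in (∗); our negative results remain valid if test maps of all finite dimensions are admitted.

**Notation.** Absolute values are non-trivial, and topological vector spaces are Hausdorff. We fix $\rho\in\mathbb K$ with $0<|\rho|<1$, taking $\rho=\frac12$ in the real case. For $U\subseteq E$ open, put
$$U^{[1]}:=\{(x,v,t)\in U\times E\times\mathbb K: x+tv\in U\}.$$
A continuous map $f\colon U\to F$ is $C^1$ if $(f(x+tv)-f(x))/t$ extends to a continuous map $f^{[1]}$ on $U^{[1]}$. Iteration defines $U^{[k]}$, $f^{[k]}$ and the class $C^k$.

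Besides the Chain Rule, locality and Theorem 12.4, we use two facts from [4]. First, a curve $c$ is $C^m$ if and only if its $m$-th divided difference has a continuous extension $c^{<m>}$ [4, Proposition 6.9]. Second, a $C^k$-map has a Taylor expansion
$$f(x+tv)=\sum_{j=0}^k t^ja_j(x,v)+t^kR(x,v,t),\qquad R(x,v,0)=0,\tag{1}$$
with $a_j$ continuous on $U\times E$ and $R$ continuous on $U^{[1]}$. For fixed $(x,v)$, such an expansion in $t$ is unique [4, Theorem 5.1, Lemma 5.2].

# Part I: The general criterion

## 1 Continuity along curves

In this section, we express continuity along curves in terms of sequences.

**Definition 1.1** A sequence $(x_i)$ in $E$ is *Mackey convergent* to $x$ if $x_i=x+\varepsilon_ib_i$ with $(b_i)$ bounded and $\varepsilon_i\to0$ in $\mathbb K$. A map $g$ is *Mackey continuous* if $g(x_i)\to g(x)$ for all such sequences in its domain. A *plot* is a smooth map defined on an open subset of some $\mathbb K^n$. We say that $f$ is *$C^k$ along plots* if $f\circ c$ is $C^k$ for each plot $c$ in the domain of $f$.

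The next lemma is a variant of the curve lemmas in [4, Section 11], [10] and [13].

**Lemma 1.2** *Plots take convergent sequences to Mackey convergent sequences. For a map on an open set $U\subseteq E$, continuity along smooth curves $\mathbb K\to U$, continuity along plots and Mackey continuity are equivalent.*

**Proof.** If $s_i\to s$ in the domain of a plot $c$, write $s_i=s+\varepsilon_iu_i$ with $\varepsilon_i\to0$ and $u_i\to0$. Then $c(s_i)=c(s)+\varepsilon_ic^{[1]}(s,u_i,\varepsilon_i)$, which proves the first assertion.

It remains to show the following: if $(x_i)$ is Mackey convergent to $x\in U$, then some subsequence has the form $(c(\rho^j))_{j\ge j_0}$ for a smooth curve $c\colon\mathbb K\to U$ with $c(0)=x$. After passing to a subsequence, $x_j=x+\rho^{j^2}b_j$ with $(b_j)$ bounded.

In the real case, let $\chi$ be a smooth function supported in $[\frac34,\frac54]$, with $0\le\chi\le1$ and $\chi(1)=1$. In the ultrametric case, let $\chi$ be the characteristic function of $\{t:|t-1|<1\}$. Each $\chi^{<m>}$ is bounded. In the ultrametric case this follows by induction, because for $m\ge1$ the divided difference vanishes unless two nodes have distance at least $1$.

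The functions $\chi_j(t):=\chi(\rho^{-j}t)$ have disjoint supports, and $|\chi_j^{<m>}|\le C_m|\rho|^{-jm}$. Set
$$c(t):=x+\sum_{j\ge j_0}\chi_j(t)\rho^{j^2}b_j .$$
For large $j_0$, this curve lies in $U$. At each point of $\mathbb K^{m+1}$, at most $m+1$ terms of $\sum_j\chi_j^{<m>}\rho^{j^2}b_j$ are non-zero, and the terms tend to $0$ uniformly. Hence the series converges uniformly to a continuous map. Thus $c$ is smooth. □

**Lemma 1.3** *Let $E$ be curve-determined.*

(a) *Every Mackey continuous map from an open set $U\subseteq E$ to a topological vector space is continuous.*

(b) *Every direct factor of $E$ is curve-determined.*

(c) *If $\mathbb K$ is locally compact, then $E\times\mathbb K$ is curve-determined.*

**Proof.** (a) The range is completely regular, so it suffices to consider $g\colon U\to[0,1]$. Given $x\in U$, choose a continuous $\phi\colon E\to[0,1]$ which equals $1$ near $x$ and has closed support in $U$. Then $\phi g$, extended by $0$, is Mackey continuous on $E$, and hence continuous.

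(b) Compose with the projection onto the factor.

(c) Let $g\colon E\times\mathbb K\to\mathbb R$ be Mackey continuous, $x_0\in E$, and $K\subseteq\mathbb K$ compact. If $(x_i)$ is Mackey convergent to $x$, then $g(x_i,\cdot)\to g(x,\cdot)$ uniformly on $K$, by sequential compactness. Hence $x\mapsto\sup_{t\in K}|g(x,t)-g(x_0,t)|$ is Mackey continuous, and so continuous. Since $g(x_0,\cdot)$ is continuous, $g$ is continuous at $(x_0,t)$ for each interior point $t$ of $K$. □

**Lemma 1.4** *A map $f$ which passes the test in* (∗) *is $C^k$ along plots.*

**Proof.** For a plot $c\colon V\to U$, apply [4, Theorem 12.4] to $f\circ c$ on $V\subseteq\mathbb K^n$. □

## 2 Difference quotients versus Taylor expansions

We now estimate $g^{[k]}$ for maps $g$ of finitely many variables. Fix $N,k\in\mathbb N$. Let $e_1,\dots,e_N$ be the standard basis of $\mathbb K^N$, and $\Omega_\delta:=\{s\in\mathbb K^N:\|s\|_\infty<\delta\}$.

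**2.1** A *grid of type* $\alpha\in\mathbb N_0^N$ is a tuple $X=(X_1,\dots,X_N)$ with $X_i\in\mathbb K^{\alpha_i+1}$. Its *points* are those $s\in\mathbb K^N$ for which each $s_i$ is an entry of $X_i$.

Let $g\colon\Omega_\delta\to F$ be $C^k$, and $|\alpha|\le k$. For a grid $X$ of type $\alpha$ with points in $\Omega_\delta$, let $g^{<\alpha>}(X)$ be the divided difference of order $\alpha_i$ in the $i$-th variable (cf. [9]). Each $g^{<\alpha+e_i>}$ arises from $g^{<\alpha>}$ by taking the extended difference quotient in one entry. Hence $g^{<\alpha>}$ is defined also for repeated entries, and is $C^{k-|\alpha|}$. By density, it is symmetric in the entries of each $X_i$. Moreover, for $|\alpha|<k$,
$$g^{<\alpha>}(X')-g^{<\alpha>}(X'')=(a-b)\,g^{<\alpha+e_i>}(X)\tag{2}$$
if $a,b$ are two entries of $X_i$, and $X'$, $X''$ arise from $X$ by deleting $b$, resp., $a$.

Writing $s$ also for a grid whose only point is $s$, put
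$$T_s(y):=\sum_{|\beta|\le k}g^{<\beta>}(s)\,(y-s)^\beta .$$
Apply (2) repeatedly, in one variable after the other. This shows that $g(y)$ is given by the same sum, except that for $|\beta|=k$ the grid $s$ is replaced by a grid whose entries are coordinates of $s$ and $y$. By continuity and the uniqueness of (1), the Taylor data of $g$ therefore satisfy
$$T_s(s+tu)=\sum_{j=0}^k t^ja_j(s,u),\qquad g(s+tu)=T_s(s+tu)+t^kR(s,u,t).\tag{3}$$

Fix a set $\Lambda\subseteq\mathbb K$ of $k+1$ elements of absolute value at most $1$. Put
$$G:=\Lambda^N\cup\bigcup_{i=1}^N(\Lambda^N-e_i).$$

**Lemma 2.2** *Let $Z\subseteq(\mathbb K^N)^{[k]}$ be bounded and $W_0\subseteq F$ be a zero-neighbourhood. There is a zero-neighbourhood $W\subseteq F$ with the following property. If $0<\delta\le1$, if $g\colon\Omega_{5\delta}\to F$ is $C^k$, and if*
$$a_j(s,u)\in W,\quad R(s,u,t)\in W\qquad(0\le j\le k,\ s\in\Omega_\delta,\ u\in G,\ |t|<2\delta),$$
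*then $g^{[k]}(\zeta)\in W_0$ for all $\zeta\in Z\cap\Omega_\delta^{[k]}$.*

**Proof.** Write $O(r)$ for any sum $\sum_{\nu=1}^C\lambda_\nu w_\nu$ with $w_\nu\in W$ and $|\lambda_\nu|\le Cr$, where $C$ depends only on $N,k,\Lambda,Z$. It suffices to prove $g^{[k]}(\zeta)=O(1)$, as $W$ can be chosen afterwards. All grids below lie in $\Omega_\delta$.

*Step 1.* By Lagrange interpolation, the coefficients of a polynomial of degree at most $k$ are fixed linear combinations of its values on $\Lambda^N$. Thus (3) gives $g^{<\beta>}(s)=O(1)$ for $s\in\Omega_\delta$. Hence $T_s^{<\alpha>}(X)=O(1)$.

*Step 2.* Let $Y$ be a grid of diameter at most $r$, where $r>0$. If $s,s'$ and all points of $X$ are points of $Y$, we claim that
$$(T_{s'}-T_s)^{<\alpha>}(X)=O(r^{k-|\alpha|}).\tag{4}$$
Changing one coordinate at a time, we may assume that $s'=s+te_i$ with $0<|t|\le r$. For $u\in\Lambda^N$, expand $g(s+tu)$ both at $s$ and at $s'$. This gives
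$$(T_{s'}-T_s)(s+tu)=t^k\big(R(s,u,t)-R(s',u-e_i,t)\big).$$
By interpolation,
$$(T_{s'}-T_s)(y)=\sum_{|\beta|\le k}c_\beta\,t^{k-|\beta|}(y-s)^\beta,\qquad c_\beta=O(1).$$
The divided difference of $(y-s)^\beta$ at $X$ vanishes unless $\beta\ge\alpha$. In that case it is bounded by a constant times $r^{|\beta|-|\alpha|}$. This proves (4).

*Step 3.* Let $X$ have type $\alpha$ and diameter $r$, and let $s$ be a point of $X$. We show by induction on $|\alpha|\le k$ that
$$(g-T_s)^{<\alpha>}(X)=O(r^{k-|\alpha|}).\tag{5}$$
If $r=0$, the left hand side vanishes; this covers $\alpha=0$. Otherwise, choose entries $a,b$ of some $X_i$ with $|a-b|=r$, and form $X',X''$ as in (2). For a point $s'$ of $X'$, write $g-T_s=(g-T_{s'})+(T_{s'}-T_s)$. The induction hypothesis and (4) give
$$(g-T_s)^{<\alpha-e_i>}(X')=O(r^{k-|\alpha|+1}).$$
The same holds for $X''$. Subtracting and dividing by $a-b$, we obtain (5). Together with Step 1, this shows that $g^{<\alpha>}(X)=O(1)$.

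*Step 4.* For $j\le k$, we claim that there is a finite formula
$$g^{[j]}(\zeta)=\sum_\nu P_\nu(\zeta)\,g^{<\alpha_\nu>}(X_\nu(\zeta)),\qquad\zeta\in\Omega_\delta^{[j]}.$$
Here $|\alpha_\nu|\le j$, the maps $P_\nu$ and $X_\nu$ are polynomial and independent of $g$ and $\delta$, and $X_\nu(\zeta)$ is a grid in $\Omega_\delta$.

This is trivial for $j=0$. Assume it for some $j<k$, and let $(\zeta,\eta,t)\in\Omega_\delta^{[j+1]}$ with $t\ne0$. In each summand, first replace $P_\nu(\zeta)$ by $P_\nu(\zeta+t\eta)$. Then replace $X_\nu(\zeta)$ by $X_\nu(\zeta+t\eta)$, one entry at a time. All intermediate grids lie in the cube $\Omega_\delta$. By (2), each change is $t$ times a polynomial in $(\zeta,\eta,t)$ times a divided difference of order at most $j+1$. Division by $t$ gives the formula for $j+1$, which extends to $t=0$ by continuity.

As the $P_\nu$ are bounded on $Z$, Step 3 now gives $g^{[k]}(\zeta)=O(1)$. □

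The comparison of neighbouring Taylor polynomials goes back to Whitney [20]. For the passage from partial divided differences to $g^{[k]}$, compare [9].

## 3 Testing whether $f$ is $C^k$ without metrizability

For the necessity part, we need a range space in which continuous functions become smooth. Let $S$ be the space of step functions $[0,1]\to\mathbb K$, modulo changes on finite sets, with the metric $\int_0^1\min\{1,|\phi-\psi|\}$. This is a topological $\mathbb K$-vector space, and
$$\iota\colon[0,1]\to S,\qquad\iota(a):=\mathbf 1_{[0,a[}$$
is isometric. Maps of this kind were used in [7] to produce smooth injections with vanishing derivative.

**Lemma 3.1** *If $V\subseteq\mathbb K^n$ is open and $h\colon V\to[0,1]$ is continuous, then $\iota\circ h$ is smooth.*

**Proof.** For $a\in[0,1]$, the function $\psi_a:=\mathbf 1_{\{h>a\}}$ is locally constant, and hence smooth, on the open set $V_a:=\{h\ne a\}$.

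Each $z\in V^{[j]}$ has finitely many *evaluation points* in $V$. For $j=0$ this is $z$ itself; for $z=(z',w,t)$ they are those of $z'$ and of $z'+tw$. We have $z\in V_a^{[j]}$ if and only if all these points lie in $V_a$. In that case, $\psi_a^{[j]}(z)$ depends only on the germs of $\psi_a$ at them. Thus $a\mapsto\psi_a^{[j]}(z)$ defines an element $\Psi_j(z)\in S$.

If $z_i\to z$, then $\Psi_j(z_i)\to\Psi_j(z)$ almost everywhere, and hence in $S$. So each $\Psi_j$ is continuous. Finally, $\Psi_0=\iota\circ h$, and $\Psi_{j+1}$ extends the difference quotient of $\Psi_j$. □

**Theorem 3.2** *For a topological $\mathbb K$-vector space $E$, each of the following conditions implies the next:*

(a) *$E^{[1]}=E\times E\times\mathbb K$ is curve-determined.*

(b) *$E$ is $k$-testable for all $k\in\mathbb N_0\cup\{\infty\}$.*

(c) *$E$ is $k$-testable for some $k\in\mathbb N_0\cup\{\infty\}$.*

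(d) *$E$ is curve-determined.*

*For locally compact $\mathbb K$, condition (a) holds if and only if $E\times E$ is curve-determined.*

**Proof.** The final assertion follows from Lemma 1.3, and (b)⇒(c) is trivial.

(c)⇒(d): Let $g\colon E\to\mathbb R$ be continuous along smooth curves. We may assume that $0<g<1$. By Lemmas 1.2 and 3.1, $\iota\circ g$ is smooth along plots. It is therefore $C^k$, and in particular continuous. Since $\iota$ is isometric, $g$ is continuous.

(a)⇒(b): By Lemma 1.4, we must show that a map $f\colon U\to F$ which is $C^k$ along plots is $C^k$. We may assume that $k$ is finite, and use induction. The case $k=0$ follows from Lemmas 1.2 and 1.3. Let $k\ge1$; then $f$ is $C^{k-1}$ by induction.

*The Taylor data are continuous.* Expanding the $C^k$-curves $s\mapsto f(x+sv)$ at $0$, we obtain maps $a_j$ and $R$ satisfying (1). Let $r\mapsto(x(r),v(r),t(r))$ be a smooth curve in $U^{[1]}$. Then $h(r,s):=f(x(r)+sv(r))$ is $C^k$ on an open subset of $\mathbb K^2$. By uniqueness, $a_j(x(r),v(r))$ and $R(x(r),v(r),t(r))$ are the Taylor data of $h$ at $((r,0),(0,1),t(r))$. They are thus continuous in $r$. By (a) and Lemmas 1.2 and 1.3, the maps $a_j$ and $R$ are continuous.

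*A candidate for $f^{[k]}$.* For $z=z^k\in U^{[k]}$, write recursively $z^j=(z^{j-1},w^{j-1},t_j)$. Besides the base point $x:=z^0$, the element $z$ has $N:=2^k-1$ vector components $y_1,\dots,y_N$. Put
$$L_zs:=\sum_{i=1}^N s_iy_i,\qquad A_zs:=x+L_zs\qquad(s\in\mathbb K^N).$$
Let $\zeta(z)\in(\mathbb K^N)^{[k]}$ arise from $z$ by replacing $x$ with $0$ and $y_i$ with $e_i$, keeping all scalar components. The map $f\circ A_z$ is $C^k$ on $A_z^{-1}(U)$, so we can define
$$f^{[k]}(z):=(f\circ A_z)^{[k]}(\zeta(z)).$$
Difference quotients are compatible with affine maps. Hence this is the difference quotient of $f^{[k-1]}$ if $t_k\ne0$, and its limit as $t_k\to0$ otherwise. It remains to prove continuity at each $z_0\in U^{[k]}$.

*Case 1: some $t_j$ is non-zero at $z_0$.* Take the largest such $j$, and let $V\subseteq U^{[j]}$ be the open set where $t_j\ne0$. Since $f^{[j-1]}$ is $C^{k-j}$, so is $f^{[j]}|_V$. The point $z_0$ lies in the open set $V^{[k-j]}$, on which $f^{[k]}=(f^{[j]}|_V)^{[k-j]}$ is continuous.

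*Case 2: $t_1=\dots=t_k=0$ at $z_0$.* Then $\zeta(z_0)\in\Omega_\delta^{[k]}$ for every $\delta>0$. Let $Z$ be a bounded neighbourhood of $\zeta(z_0)$. Given a zero-neighbourhood $W_0\subseteq F$, choose $W$ by Lemma 2.2. The Taylor data of $g_z:=f\circ A_z-f\circ A_{z_0}$ are
$$a_j(A_zs,L_zu)-a_j(A_{z_0}s,L_{z_0}u),\qquad R(A_zs,L_zu,t)-R(A_{z_0}s,L_{z_0}u,t).$$
For each of the finitely many $u\in G$, they are continuous in $(z,s,t)$ and vanish at $(z_0,0,0)$. So there is $\delta>0$ such that $g_z$ satisfies the hypotheses of Lemma 2.2 for all $z$ near $z_0$. Consequently,
$$f^{[k]}(z)-(f\circ A_{z_0})^{[k]}(\zeta(z))=g_z^{[k]}(\zeta(z))\in W_0$$
for $z$ near $z_0$. The subtracted term tends to $f^{[k]}(z_0)$ as $z\to z_0$. Thus $f^{[k]}$ is continuous at $z_0$. □

**Corollary 3.3** *Conditions (a)–(d) are equivalent if $E\cong E^{[1]}$, or if $\mathbb K$ is locally compact and $E\cong E\times E$.* □

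## 4 One factor is not enough

In this section $\mathbb K=\mathbb R$. We construct a space on which curves detect continuity, but the test (∗) fails at every positive order.

**4.1** We recall from Moore [15, Sections 2 and 4] the objects we need. For $\alpha\le\beta<\omega_1$ there are finite sets $L(\alpha,\beta)\subseteq\alpha$ (the lower traces, with $L(\alpha,\alpha)=\emptyset$) and functions $e_\beta\colon\beta\to\mathbb N_0$ with these properties:

(i) If $\alpha\le\delta\le\beta$ and $L(\delta,\beta)$ lies below $L(\alpha,\delta)$, then $L(\alpha,\beta)=L(\delta,\beta)\cup L(\alpha,\delta)$.

(ii) If $\delta$ is a limit ordinal, then $\min L(\alpha,\delta)\to\delta$ as $\alpha\to\delta$.

(iii) If $\delta\le\beta$, then $e_\delta$ and $e_\beta|_\delta$ differ at only finitely many points.

Let $\operatorname{osc}(\alpha,\beta)$ be the number of pairs $\eta<\eta'$ of consecutive elements of $L(\alpha,\beta)$ such that $e_\alpha(\eta)\le e_\beta(\eta)$ and $e_\alpha(\eta')>e_\beta(\eta')$. A special case of [15, Theorem 4.3] reads:

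(iv) Let $\mathcal A$ be an uncountable family of pairwise disjoint subsets of $\omega_1$ of the same finite size. Let $B\subseteq\omega_1$ be uncountable, and $M\in\mathbb N$. Then there are $a\in\mathcal A$ and $\beta_0,\dots,\beta_{M-1}\in B$, all above $a$, such that
$$\operatorname{osc}(\alpha,\beta_m)=\operatorname{osc}(\alpha,\beta_0)+m\qquad(\alpha\in a,\ m<M).$$

The next observation is of a familiar kind (cf. [17]).

**Lemma 4.2** *If $\beta<\gamma<\omega_1$, then $\sup_{\alpha<\beta}|\operatorname{osc}(\alpha,\beta)-\operatorname{osc}(\alpha,\gamma)|<\infty$.*

**Proof.** Otherwise the absolute differences tend to infinity along a strictly increasing sequence $(\alpha_j)$, with limit $\delta\le\beta$. By (i)–(iii), for large $j$ the set $L(\alpha_j,\beta)$ consists of $L(\delta,\beta)$ followed by $L(\alpha_j,\delta)$, and $e_\beta=e_\delta$ on the latter set. Hence
$$0\le\operatorname{osc}(\alpha_j,\beta)-\operatorname{osc}(\alpha_j,\delta)\le|L(\delta,\beta)|.$$
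The same argument applies to $\gamma$, and we reach a contradiction. □

**4.3** Let $E$ be the real vector space of finitely supported maps $x\colon\omega_1\times\mathbb N\to\mathbb C=\mathbb R^2$. We always write $\xi=(\alpha,n)$ for the indices. Let $E_\beta$ be the subspace of maps supported in $\beta\times\mathbb N$.

Choose numbers $\theta_\xi\in\,]0,2^{-n}[$ which, together with $\pi$, are linearly independent over $\mathbb Q$. For $\alpha<\beta$, put
$$b_\beta(\xi):=\exp\big(i\theta_\xi\operatorname{osc}(\alpha,\beta)\big).$$
For $0<\beta<\omega_1$, define
$$\|x\|:=\sum_\xi\frac{|x_\xi|}{n},\qquad p_\beta(x):=\max_{\xi\in\beta\times\mathbb N}\frac{2^n}{n}\,|\det(b_\beta(\xi),x_\xi)|,\qquad q_\beta:=\|\cdot\|+p_\beta .$$
We give $E$ the locally convex topology defined by the norms $q_\beta$.

For $\beta<\gamma$, Lemma 4.2 gives a constant $C$ such that $|b_\beta(\xi)-b_\gamma(\xi)|\le C2^{-n}$ on $\beta\times\mathbb N$. Therefore
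$$q_\beta\le(1+C)q_\gamma\ \text{ on }E,\qquad q_\gamma\le(1+C)q_\beta\ \text{ on }E_\beta.$$
Thus the balls of the norms $q_\beta$ form a basis of zero-neighbourhoods, and $q_\beta$ defines the topology of the closed subspace $E_\beta$. Computing in the orthonormal basis $b_\beta(\xi),ib_\beta(\xi)$, we also obtain
$$|\det(x_\xi,y_\xi)|\le2n^22^{-n}q_\beta(x)q_\beta(y)\qquad(x,y\in E_\beta).\tag{6}$$

**Lemma 4.4** *For each $Y\subseteq E$ and $\varepsilon>0$, there is $h<\omega_1$ such that the following holds for all $\beta\ge h$. If some element of $Y$ vanishes on $\beta\times\mathbb N$, then $p_\beta(y)<\varepsilon$ for some $y\in Y\cap E_\beta$.*

**Proof.** This is trivial if $0\in Y$, or if the premise fails for some (and hence every larger) $\beta$. Otherwise, $Y$ contains uncountably many vectors whose supports have pairwise disjoint, non-empty projections to $\omega_1$.

For such a vector $y$, let $O_y$ be the set of all $b$ in the torus $(\mathbb S^1)^{\operatorname{supp}y}$ such that $\frac{2^n}{n}|\det(b_\xi,y_\xi)|<\varepsilon$ for all $\xi\in\operatorname{supp}y$. This set is open and non-empty. By Kronecker's theorem, every forward orbit of the rotation by $(e^{i\theta_\xi})_\xi$ is dense. By compactness, there is $M_y$ such that each orbit enters $O_y$ in fewer than $M_y$ steps. After discarding vectors, we may assume that $M_y=M$ is constant and that all the projections have the same size.

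Let $B$ be the set of those $\beta$ for which no $y\in Y\cap E_\beta$ satisfies $p_\beta(y)<\varepsilon$. If $B$ were uncountable, (iv) would provide one of our vectors $y$ and $\beta_0,\dots,\beta_{M-1}\in B$ such that $y\in E_{\beta_m}$ and
$$b_{\beta_m}(\xi)=e^{im\theta_\xi}b_{\beta_0}(\xi)\qquad(\xi\in\operatorname{supp}y,\ m<M).$$
Then $p_{\beta_m}(y)<\varepsilon$ for some $m$, which is absurd. So $B$ is countable, and any $h$ above $B$ will do. □

**Theorem 4.5** *The space $E$ from 4.3 has the following properties:*

(a) *Each point in the closure of a set $A\subseteq E$ is the limit of a Mackey convergent sequence in $A$. In particular, $E$ is curve-determined.*

(b) *There is a continuous function $f\colon E\to\mathbb R$ which is smooth along plots but not $C^1$. Thus $E$ is not $k$-testable for any $k\in\mathbb N\cup\{\infty\}$.*

**Proof.** (a) We may assume that the point is $0$. Consider triples $(r,Q,\varepsilon)$, where $r\subseteq\omega_1\times\mathbb N$ is finite, $Q\subseteq\mathbb C^r$ is an open box with rational corners, and $\varepsilon>0$ is rational. Regard $\mathbb C^r$ as a subspace of $E$. Let $h(r,Q,\varepsilon)$ be the ordinal given by Lemma 4.4 for $\varepsilon$ and the set
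$$Y(r,Q,\varepsilon):=\{a-a|_r:\ a\in A,\ a|_r\in Q,\ \|a\|<\varepsilon\}.$$
For each $\beta$, only countably many triples have $r\subseteq\beta\times\mathbb N$. So there is a countable limit ordinal $\delta$ such that $h(r,Q,\varepsilon)\le\delta$ whenever $r\subseteq\delta\times\mathbb N$.

Given a rational $\varepsilon>0$, pick $a\in A$ with $q_\delta(a)<\varepsilon$. Let $r$ be the part of its support in $\delta\times\mathbb N$. Choose a box $Q\ni a|_r$ on which $p_\delta<\varepsilon$. Then $a-a|_r$ belongs to $Y(r,Q,\varepsilon)$ and vanishes on $\delta\times\mathbb N$. Lemma 4.4 yields $a'\in A\cap E_\delta$ with
$$\|a'\|<\varepsilon,\qquad a'|_r\in Q,\qquad p_\delta(a'-a'|_r)<\varepsilon .$$
Hence $q_\delta(a')<3\varepsilon$. Thus $A$ contains a null sequence of the normed space $E_\delta$, and such a sequence is Mackey convergent.

(b) Choose a smooth $\chi\colon\mathbb R\to[0,1]$ with support in $]\frac12,2[$ and $\chi(1)=1$. Put
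$$\phi_n(s+it):=2^{-n}\chi(s)\sin(2^nt/s),\qquad f_n(x):=\sum_{\alpha<\omega_1}\phi_n(x_{(\alpha,n)}),\qquad f:=\sum_{n=1}^\infty f_n,$$
where $\phi_n:=0$ for $s\le\frac12$. The sum defining $f_n$ is locally finite, so $f_n$ is smooth. At most $2n\|x\|$ indices $\alpha$ satisfy $|x_{(\alpha,n)}|\ge\frac12$. Hence $|f_n(x)|\le2n2^{-n}\|x\|$, and $f$ is continuous.

Let $c\colon\mathbb R\to E$ be smooth. Then $c(\mathbb Q)\subseteq E_\beta$ for some $\beta$, so $c$ and its derivatives take values in $E_\beta$. On a fixed compact interval, each $q_\beta(c^{(j)})$ is bounded. By (6), we have there
$$|c_\xi^{(j)}|\le C_jn,\qquad|\det(c_\xi^{(j)},c_\xi^{(l)})|\le C_{j,l}\,n^22^{-n},$$
with constants independent of $\xi$. Write $c_\xi=s+it$. Where $s>\frac12$, we have
$$(2^nt/s)'=2^n\det(c_\xi,c_\xi')/s^2 .$$
So each derivative of $2^nt/s$ of positive order is bounded there by a polynomial in $n$. It follows that each derivative of $f_n\circ c$ is bounded by $2^{-n}$ times a polynomial in $n$. Thus $f\circ c$ is smooth. By Boman's theorem [5], a real function of finitely many variables is smooth if it is smooth along all smooth curves. Hence $f$ is smooth along plots.

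Finally, let $u_\xi$ and $v_\xi$ be the vectors supported at $\xi$ with values $1$ and $i$. Their $q_\beta$-norms equal $1/n$ whenever $\alpha\ge\beta$. So $(0,0)$ lies in the closure of $\{(u_\xi,v_\xi)\}$. But the directional derivatives are $df(u_\xi,v_\xi)=1$ and $df(0,0)=0$. Therefore $f$ is not $C^1$. □

The combination of oscillations with Kronecker's theorem is Moore's [15]. Compare also the examples of Fréchet-Urysohn groups with badly behaved products in [19] and, under the continuum hypothesis, in [18].

# Part II: Classes of testable spaces

## 5 Direct products

**5.1** The cardinal $|I|$ is called *sequential* if there is a sequentially continuous, discontinuous function $\{0,1\}^I\to\mathbb R$. Mazur [14] showed that no cardinal below the first weakly inaccessible one is sequential.

By a theorem of Balcar and Hušek [1], if $|I|$ is sequential, then there is a monotone, subadditive function $\mu\colon\mathcal P(I)\to[0,\infty[$ with the following properties: $\mu(I)>0$; $\mu$ vanishes on finite sets; and $\mu(J_n)\to0$ whenever $J_n\downarrow\emptyset$.

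**Theorem 5.2** *Let $E=\prod_{i\in I}E_i$, where each $E_i$ is a non-zero metrizable topological $\mathbb K$-vector space. Then conditions (a)–(d) of Theorem 3.2 are equivalent. They hold if and only if $|I|$ is not sequential.*

**Proof.** We may assume that $I\ne\emptyset$. Choose translation invariant metrics on the factors, and write $\|\cdot\|_i$ for the distance from $0$.

Assume that $|I|$ is not sequential. Since $E^{[1]}$ is again a product of metrizable spaces indexed by $I$, it suffices to show that such a product $E$ is curve-determined. Let $g\colon E\to\mathbb R$ be Mackey continuous. By translation, we need only prove continuity at $0$, with $g(0)=0$.

Fix $\varepsilon>0$, and let $A$ be the set of finitely supported $x$ with $|g(x)|>\varepsilon$. If $0\in\overline A$, we can choose $a_n\in A$ such that $\|\rho^{-n}a_{n,i}\|_i<1/n$ for all $i$ in the supports of $a_1,\dots,a_{n-1}$. Then $\rho^{-n}a_n\to0$, contradicting Mackey continuity. So some basic zero-neighbourhood $W=\prod_iW_i$ misses $A$.

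Let $x\in W$. For $J\subseteq I$, let $x_J$ agree with $x$ on $J$ and vanish elsewhere. If $J_n\to J$ in $\{0,1\}^I$, then $\rho^{-n}(x_{J_n}-x_J)\to0$. Hence $J\mapsto g(x_J)$ is sequentially continuous, and thus continuous. Its absolute value is at most $\varepsilon$ on the dense set of finite $J$. Therefore $|g(x)|\le\varepsilon$, as required.

Now assume that $|I|$ is sequential, and take $\mu$ as in 5.1. After rescaling the metrics, there is $e\in E$ with $\|e_i\|_i=1$ for all $i$. The function
$$g(x):=\inf\{\varepsilon>0:\ \mu(\{i:\|x_i\|_i>\varepsilon\})\le\varepsilon\}$$
is symmetric and subadditive. If $x^n\to0$, the sets $\{i:\sup_{m\ge n}\|x_i^m\|_i>\varepsilon\}$ decrease to $\emptyset$, so $g(x^n)\to0$. Thus $g$ is sequentially continuous. It vanishes on the dense set of finitely supported vectors, while $g(e)>0$. Hence (d) fails. □

The continuity argument adapts that of Mazur [14] and Noble [16]. For powers of $\mathbb R$, compare also [13, Section 4].

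## 6 Spaces with a countable absorbing network

**Definition 6.1** A family $\mathcal N$ of subsets of $E$ is an *absorbing network* if, for every zero-neighbourhood $W$ and every bounded set $B$, there are $N\in\mathcal N$ and $t\in\mathbb K^\times$ with $tB\subseteq N\subseteq W$.

We say that $E$ is *of Silva type* if it is the topological direct limit of an ascending sequence of compact metrizable subsets, and each null sequence in $E$ has a Mackey convergent subsequence.

A real *Silva space* is a locally convex direct limit of an ascending sequence of Banach spaces with compact inclusions. It is also their topological direct limit, and each bounded set is relatively compact in some step [6]. Hence it is of Silva type. Another example is $\mathbb K^{(\mathbb N)}$ with its finest vector topology, for a local field $\mathbb K$.

**Remark 6.2** Countable absorbing networks clearly exist in metrizable spaces. They also exist in spaces with a fundamental sequence of bounded sets, such as (DF)-spaces. The property passes to subspaces, to countable products, and to coarser vector topologies with the same bounded sets.

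Suppose next that $E$ has a basis $(W_\alpha)_{\alpha\in\mathbb N^{\mathbb N}}$ of balanced zero-neighbourhoods which decreases in $\alpha$, as every (LF)-space does. For a finite sequence $s$, let $N_s$ be the intersection of all $W_\alpha$ with $\alpha$ extending $s$. These sets form an absorbing network. Otherwise there are $\alpha$, a bounded sequence $(b_n)$, and $\alpha_n$ extending $\alpha|_n$, such that $\rho^nb_n\notin W_{\alpha_n}$. The pointwise supremum $\beta$ of the $\alpha_n$ is finite. Then $\rho^nb_n\notin W_\beta$ for all $n$, which is absurd.

**Proposition 6.3** *Let $E$ have a countable absorbing network, and assume one of the following:*

(I) *$E$ is curve-determined.*

(II) *$E$ is a real locally convex space, and every map from $E$ to a locally convex space which is smooth along plots is continuous.*

*Then $E$ is metrizable or of Silva type. In case (II), $E$ is metrizable or a Silva space.*

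**Proof.** In case (I), let $\sigma$ be the given topology, and let "hull" mean closed balanced hull. In case (II), let $\sigma$ be the weak topology, and let "hull" mean closed absolutely convex hull. In both cases, hulls are $\sigma$-closed, and $\sigma$-bounded sets are bounded.

We may choose a countable absorbing network $\mathcal N$ consisting of hulls. We may also assume it closed under finite intersections, under hulls of finite unions, and under multiplication by $\rho^{\pm1}$.

Call a countable family of sets $(O_\nu)$ *sparse* if no Mackey convergent sequence satisfies $x_i\in O_{\nu_i}$ with pairwise distinct $\nu_i$. We use the hypothesis only through the next two facts.

(A) *Every bounded linear map $\lambda$ on $E$ is continuous, provided in case (II) that its range is locally convex.*

Indeed, for each plot $c$, all the maps $\lambda\circ c^{[j]}$ are continuous by Lemma 1.2. So $\lambda$ is smooth along plots.

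(B) *If $(O_\nu)$ is a sparse family of $\sigma$-open sets and $w_\nu\in O_\nu$, then some zero-neighbourhood contains $w_\nu$ for only finitely many $\nu$.*

To see this, discard the finitely many $\nu$ with $0\in O_\nu$. Choose continuous $\phi_\nu\colon E\to[0,1]$ which vanish off $O_\nu$ and satisfy $\phi_\nu(w_\nu)=1$. In case (II), take smooth functions of finitely many continuous linear functionals. For each plot $c$, the family $(c^{-1}(O_\nu))$ is locally finite, by Lemma 1.2. So $g:=\prod_\nu(1-\phi_\nu)$ is continuous, resp., smooth along plots, and is therefore continuous. Since $g(0)=1$ and $g(w_\nu)=0$, (B) follows.

*Step 1: the metrizable alternative.* Suppose that each zero-neighbourhood contains a bornivorous member of $\mathcal N$, that is, one which absorbs all bounded sets. Then there are bornivorous $N_m\in\mathcal N$ with $N_{m+1}\subseteq\rho N_m$, such that each zero-neighbourhood contains some $N_m$.

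Any sequence with $x_m\in N_m\subseteq\rho^{\lfloor m/2\rfloor}N_{\lceil m/2\rceil}$ is Mackey convergent to $0$. So is the sum of two such sequences, which therefore eventually lies in any given $N_n$. Hence for each $n$ there is $m$ with $N_m+N_m\subseteq N_n$. The sets $N_m$ thus define a finer, metrizable vector topology with the same bounded sets; it is locally convex in case (II). By (A), it is the given topology.

From now on, assume that some zero-neighbourhood $W$ contains no bornivorous member of $\mathcal N$. We may take $W$ to be a hull. Enumerate the members of $\mathcal N$ contained in $W$, and let $C_n$ be $\rho^{-n}$ times the hull of the union of the first $n$ of them. Each bounded set lies in almost all $C_n$. As $C_n$ is not bornivorous, there is a sequence $(y_{n,j})_j$ outside $C_n$ which is Mackey convergent to $0$.

*Step 2: the bounded sets.* Call $A\subseteq E$ *small* if there is no sparse sequence of $\sigma$-open sets all of which meet $A$.

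*Claim. If each zero-neighbourhood contains almost all of the sets $A_1,A_2,\dots$, then some $A_n$ is small.*

Otherwise, choose for each $n$ a sparse sequence $(P_{n,j})_j$ of $\sigma$-open sets, and points $z_{n,j}\in P_{n,j}\cap A_n$. Put
$$w_{n,j}:=y_{n,j}+z_{n,j},\qquad O_{n,j}:=(y_{n,j}+P_{n,j})\setminus(z_{n,j}+C_n).$$
Then $O_{n,j}$ is $\sigma$-open and contains $w_{n,j}$. Suppose that $x_i\in O_{n_i,j_i}$ is Mackey convergent, with distinct pairs of indices. After passing to a subsequence, one of two cases occurs.

- If $n_i=n$ is constant and $j_i\to\infty$, then $x_i-y_{n,j_i}\in P_{n,j_i}$ is Mackey convergent, which is impossible.
- If $n_i\to\infty$, then $z_{n_i,j_i}\to0$. So the sequence $x_i-z_{n_i,j_i}\notin C_{n_i}$ is bounded, which is also impossible.

Thus $(O_{n,j})$ is sparse. But every zero-neighbourhood contains $w_{n,j}$ for infinitely many indices: choose first $n$, and then $j$, large. This contradicts (B), and the claim is proved.

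Taking $A_n=\rho^nB$, we see that each bounded set $B$ is small. Conversely, small sets are bounded. Indeed, $(E\setminus\rho^{-j}V)_j$ is sparse for each $\sigma$-closed balanced $\sigma$-neighbourhood $V$ of $0$.

Given a bounded set $B$, apply the claim to the intersections $A_n$ of the first $n$ members of $\mathcal N$ which absorb $B$. It shows that $B$ lies in a bounded member of $\mathcal N$. Hence there are bounded hulls $B_1\subseteq B_2\subseteq\cdots$ such that each bounded set lies in one of them.

*Step 3.* We show that for each bounded set $B$ and each sequence $(l_m)$ of integers, there are $j\in\mathbb N$ and a $\sigma$-neighbourhood $V$ of $0$ such that
$$B\cap V\subseteq D_j:=\bigcup_{m\le j}\rho^{l_m}B_m.\tag{7}$$
Suppose not. Starting with $V_0=E$, choose $z_j\in(B\cap V_{j-1})\setminus D_j$, and then a balanced $\sigma$-open zero-neighbourhood $V_j\subseteq V_{j-1}$ such that $z_j+V_j+V_j+V_j$ misses $D_j$. Put $O_j:=z_j+V_j$. For $j<j'$, the set $O_j-O_{j'}$ misses $D_j$.

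On the other hand, a Mackey convergent sequence satisfies $x_i-x_{i'}\in\rho^{l_m}B_m$ for some $m$ and all large $i,i'$. So $(O_j)$ is sparse, although $B$ is small. This proves (7).

*Step 4: compactness.* There are only countably many finite unions $D$ of sets $\rho^lB_m$. For each pair $(B_n,D)$ for which this is possible, choose a $\sigma$-neighbourhood $V$ of $0$ with $B_n\cap V\subseteq D$. There is a $\sigma$-continuous, translation invariant pseudometric $d$ such that each chosen $V$ contains a $d$-ball around $0$.

Every zero-neighbourhood contains $\bigcup_m\rho^{l_m}B_m$ for suitable $l_m$. By (7), applied to sets $B_n\supseteq B-B$, the pseudometric $d$ therefore induces the given topology on each bounded set $B$.

Let $(z_j)$ be a sequence in $B_n$. Since $B_n$ is small, the open $d$-balls of radius $1/j$ around $z_j$ do not form a sparse family. Hence $d(z_{j_i},x)\to0$ for some subsequence and some $x\in E$. Thus $z_{j_i}\to x$, and $x\in B_n$. So $B_n$ is compact and metrizable.

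Suppose that a null sequence $(x_i)$ had no Mackey convergent subsequence. Then for each $m$, some $\rho^{l_m}B_m$ would contain $x_i$ for only finitely many $i$. This contradicts (7).

*Step 5: the topology.* The sets
$$\bigcup_j(\varepsilon_1B_1+\dots+\varepsilon_jB_j),\qquad\varepsilon_m\in\mathbb K^\times,$$
form a basis of zero-neighbourhoods for a finer vector topology with the same bounded sets. It is locally convex in case (II). By (A), it is the given topology.

Let $O\ni0$ be a set such that each $O\cap B_n$ is open in $B_n$. If $K\subseteq O$ is compact, then $K+B_j$ lies in some compact $B_n$. Hence $K+\varepsilon B_j\subseteq O$ for small $\varepsilon$. We can thus choose the $\varepsilon_j$ successively so that the displayed set lies in $O$. By translation, $E$ is the topological direct limit of the $B_n$. So $E$ is of Silva type.

*Step 6: case (II).* Let $E_m$ be the Banach space with unit ball $B_m$, and $\|\cdot\|_m$ its norm. By (A), $E$ is the locally convex direct limit of the $E_m$. It remains to show that each $B_n$ is compact in some $E_m$. By absolute convexity, it suffices to show that some inclusion $B_n\to E_m$ is continuous at $0$.

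If this fails, then for each $m\ge n$ there are $\varepsilon_m>0$ and a null sequence $(x_i^m)_i$ in $B_n$ with $\|x_i^m\|_m\ge\varepsilon_m$. Choose $c_m>0$ with $\sum_{l>m}c_l\le c_m\varepsilon_m/2$. For each $i$, we can choose signs successively so that
$$\Big\|\sum_{l=n}^m\pm c_lx_i^l\Big\|_m\ge c_m\varepsilon_m\qquad\text{for all }m\ge n.$$
Then $y_i:=\sum_{l=n}^{n+i}\pm c_lx_i^l$ tends to $0$ in $E$, by dominated convergence for each continuous seminorm. But $\|y_i\|_m\ge c_m\varepsilon_m/2$ whenever $n\le m\le n+i$. So $(y_i)$ has no Mackey convergent subsequence, contradicting Step 4. □

The sums $w_{n,j}$ in Step 2 form a fan of the kind studied by Banakh [2]. For *sequential* spaces, related dichotomies are due to Kąkol and Saxon [12] and to Banakh and Zdomskyy [3].

**Lemma 6.4** *If $\mathbb K$ is complete and $E\ne\{0\}$ is of Silva type, then $\mathbb K$ is locally compact and $E^{[1]}$ is curve-determined.*

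**Proof.** Let $E$ be the direct limit of the compact metrizable sets $K_n$. Let $0\ne e\in E$ and $B:=\{te:|t|\le1\}$. Every null sequence lies in some $K_n$, so $\rho^nB\subseteq K_n$ for some $n$. Since $B$ is complete, it is closed, and hence compact. Thus $\mathbb K$ is locally compact.

Finite products of countable direct limits of compact spaces are the direct limits of the products of the steps. Therefore $E^{[1]}$ is again of Silva type. On such a space, a Mackey continuous function is sequentially continuous. It is thus continuous on each step, and hence continuous. □

**Theorem 6.5** *Let $\mathbb K$ be complete, and let $E$ have a countable absorbing network. Then conditions (a)–(d) of Theorem 3.2 are equivalent. They hold if and only if $E$ is metrizable, or $\mathbb K$ is locally compact and $E$ is of Silva type.*

*If $E$ is a real locally convex space, they are also equivalent to each of the following:*

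(e) *Every map from $E$ to a locally convex space which is smooth along plots is continuous.*

(f) *$E$ is metrizable or a Silva space.*

**Proof.** By Proposition 6.3 and Lemma 6.4, condition (d) implies the stated alternative. The alternative implies (a): for metrizable $E$ this is contained in Theorem 5.2, and otherwise it is Lemma 6.4. Theorem 3.2 closes the circle.

In the real locally convex case, (b) clearly implies (e). Proposition 6.3 gives (e)⇒(f), and (f) implies the alternative. □

**Remark 6.6** Over a complete field which is not locally compact, such as $\mathbb C_p$, metrizability is thus necessary within this class.

Over $\mathbb R$, Theorem 6.5 produces discontinuous, conveniently smooth maps on the spaces of distributions and of real analytic functions on $\mathbb R^n$. It also does so on the strong dual of every Fréchet space which is neither normable nor Schwartz. These duals include all Montel (DF)-spaces which are not Silva spaces. Such spaces are sequential [12], so the failure of (∗) for them cannot be detected by sequential continuity alone.
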